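\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[High central derivatives of Dirichlet $L$-functions]
{Almost all high central derivatives of completed Dirichlet $L$-functions are non-zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-th derivative at $s=1/2$ of the completed $L$-functions of the Dirichlet
characters to a prime modulus $q$. Michel and VanderKam showed that it is non-zero for a
proportion of the characters which approaches $2/3$ as $k$ grows. We prove that the proportion
is $1-O(\min(k,\log q)^{-1/2})$, so that it approaches one. We also obtain a central limit
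theorem for the logarithm of the derivative and the limit law of its zeros near the central
point. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

\subsection{Introduction}\label{sect1.1}
The completed $L$-function $\Lambda(s,\chi)$ of a primitive Dirichlet character modulo $q$ is an
entire function whose zeros are symmetric about the line $\re s=1/2$. It is expected that, for
each $k\ge0$, the derivative $\Lambda^{(k)}(1/2,\chi)$ is non-zero for almost all $\chi$ when $q$
is large. For $k=0$, Iwaniec and Sarnak, \cite{IS}, proved this for one third of the characters.
The proportion has since been raised, for example to $5/13$ for prime moduli in \cite{KMN}.

In related problems the expected answer is reached in the limit of many derivatives. Conrey,
\cite{Co}, showed that the proportion of zeros of $\xi^{(k)}$ on the critical line tends to one as
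$k\to\infty$, where $\xi$ is Riemann's function. For modular forms of weight two and prime level,
Kowalski, Michel and VanderKam, \cite{KMV}, showed that the $k$-th central derivative is non-zero
for a proportion tending to $1/2$, which is all that the functional equation allows. Dirichlet
characters have been an exception. Here Michel and VanderKam, \cite{MV}, obtained the proportion
$2/3-O(k^{-2})$. Bui and Milinovich, \cite{BM}, drew attention to the gap between $2/3$ and $1$,
and proved the bound $1-O(k^{-2})$ for a different quantity, the derivative $L^{(k)}(1/2,\chi)$ of
the uncompleted function. As far as we know, the limit $2/3$ for the completed function has not
been improved.

In this paper we close the gap for prime moduli. The proportion tends to one whenever $k$ and $q$
both tend to infinity, with no relation between them. We do not treat composite moduli, and since
our constants are not computed we obtain nothing new for small $k$.

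The papers above use mollified moments. We use instead an idea from Johansson's work on Gaussian
divisible Wigner matrices, \cite{Jo}. There a correlation kernel is a contour integral of a product
over real points about which very little is known. The contour is chosen so that, after the saddle
point equation has been used, every point contributes with the right sign wherever it is located.
It is then enough to control the logarithmic derivative of the product near the saddle point, and
this can be done with Chebyshev's inequality. The outcome is a universal function, translated by
an amount that depends on the points.

We apply this to Cauchy's formula for $\Lambda^{(k)}$, with the zeros of $\Lambda$ as the points.
Two new issues arise. The zeros are not known to lie on a line, so the contour estimate must
tolerate displaced points. Also, the translation is harmless in \cite{Jo}, because the sine process
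is stationary, whereas here it decides whether the derivative vanishes. We show that it is
uniformly distributed. The argument combines Deligne's bound for Kloosterman sums, as in the
equidistribution of Gauss sums, \cite{Ka}, with truncated exponentials over blocks of primes, as
in \cite{Ha} and \cite{RS}. Root numbers were played against short Dirichlet polynomials in
\cite{Ho} and \cite{BFK}, in order to control the argument of central values.

That high derivatives tend to resemble a cosine is a theme of Farmer and Rhoades, \cite{FR}. It
was proved for a fixed $L$-function in \cite{Ki} and \cite{GH}, and for classes of functions with
real zeros in \cite{PS} and \cite{COR}. Saddle points on a circle were used for products with
random real zeros in \cite{Ma} and \cite{PS}. Our situation differs in that $k$ may stay fixed while
the conductor grows.

\subsection{Results}\label{sect1.2}
Let $q\ge5$ be a prime and fix $a\in\{0,1\}$. We write $\PP$ and $\EE$ for probability and
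expectation when $\chi$ is chosen uniformly among the non-principal characters modulo $q$ with
$\chi(-1)=(-1)^a$. Set
\begin{equation}\label{1.1}
\Lambda(s,\chi)=G(s)L(s,\chi),\qquad G(s)=\Big(\frac q\pi\Big)^{(s+a)/2}\Gamma\Big(\frac{s+a}2\Big).
\end{equation}
The functional equation is $\Lambda(s,\chi)=\epsilon(\chi)\Lambda(1-s,\bar\chi)$, where
$\epsilon(\chi)=\tau(\chi)/(i^a\sqrt q)$ and $\tau(\chi)$ is the Gauss sum.

The function $g(w)=(G'/G)(1/2+w)$ increases to infinity on $w\ge0$. Hence, given $k\ge1$, there is
a unique $\rho>0$ with
\begin{equation}\label{1.2}
\rho\, g(\rho)=k .
\end{equation}
If $k=O(\log q)$ and $q\to\infty$, then $\rho\sim2k/\log q$. Put
\begin{equation*}
K=\min(k,\log q),\qquad \mathcal N=\Big(\frac{k}{e\rho}\Big)^kG(1/2+\rho).
\end{equation*}

\begin{theorem}\label{thm1.1}
There is an absolute constant $C$ such that, for all primes $q\ge5$, all $k\ge1$ and all
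$\lambda\ge0$,
\begin{equation}\label{1.3}
\PP\Big[\,|\Lambda^{(k)}(1/2,\chi)|\le\lambda\,\mathcal N\,|L(1/2+\rho,\chi)|\,\Big]
\le C\Big(\lambda+\frac1{\sqrt K}\Big).
\end{equation}
In particular,
\begin{equation}\label{1.4}
\PP\big[\Lambda^{(k)}(1/2,\chi)\ne0\big]\ge1-\frac{C}{\sqrt{\min(k,\log q)}}.
\end{equation}
\end{theorem}

The proof is given in section \ref{sect2.2}.

\begin{remark}\rm
The proof suggests where the number $2/3$ comes from. We will see that a suitable normalization
of the derivative is close to $1+z$, with $z$ uniform on the unit circle. In this model a mollifier
with one piece leaves $1+z$, and one with two pieces leaves $|1+z|^2$. The Cauchy--Schwarz
inequality gives the proportions $1/2$ and $2/3$ for these two variables. We control $z^j$ for all
$j$ up to a multiple of $\sqrt K$. This remark is not used below.
\end{remark}

A Gaussian limit law for $\log|L(1/2,\chi)|$ would imply non-vanishing for almost all $\chi$, and
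is not known. For high derivatives we can prove the corresponding law.

\begin{theorem}\label{thm1.2}
Let $k\to\infty$ and $k/\log q\to0$. Then
\begin{equation*}
\frac{\log|\Lambda^{(k)}(1/2,\chi)|-\log\mathcal N}{\sqrt{\frac12\log\big((\log q)/k\big)}}
\end{equation*}
converges in distribution to a standard Gaussian variable.
\end{theorem}

Finally we describe the position of the central point among the nearby zeros. For a zero $s$ of
$\Lambda^{(k)}(\cdot,\chi)$ write $x(s)=g(\rho)(s-1/2)/(\pi i)$.

\begin{theorem}\label{thm1.3}
Let $k\to\infty$ and $q\to\infty$, and let $U$ be uniform on $[0,1]$. For every continuous
$\psi$ on $\mathbb C$ with compact support, the sum $\sum_s\psi(x(s))$ over the zeros converges in
distribution to $\sum_{n\in\mathbb Z}\psi(n+U)$. For each $R$, with probability tending to one, all
zeros with $|x(s)|\le R$ are simple and lie on the critical line.
\end{theorem}

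Theorems \ref{thm1.2} and \ref{thm1.3} are proved in section \ref{sect3}. Constants $C$, $c$ and
the constants in $\ll$ and $O(\cdot)$ are absolute unless a dependence is indicated.

\section{Non-vanishing}\label{sect2}

\subsection{Approximation of a high derivative}\label{sect2.1}
Let $\mathcal F$ be the class of entire functions $f\not\equiv0$ of order less than two such that
$f(-\bar w)=\overline{f(w)}$. We list the zeros of $f$ with multiplicity as
$\nu_j=\delta_j+i\gamma_j$. They are symmetric about the imaginary axis. Given $\rho>0$, define
\begin{equation}\label{2.1}
e_j=\frac{\delta_j^2}{\rho^2+\gamma_j^2},\qquad B=\sum_je_j,\qquad
D=\{w\,;\,|w-\rho|\le\rho/2\}.
\end{equation}
Thus $B$ measures how far the zeros are from the axis. If all $e_j\le1/16$, then $f$ has no zeros
in $D$. Fix $\eta=10^{-4}$.

\begin{theorem}\label{thm2.1}
Let $R>0$ and let $k$ be larger than a constant depending on $R$. Let $f\in\mathcal F$ and
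$\rho>0$, and assume the following.
\begin{itemize}
\item[(i)] $e_j\le1/16$ for all $j$, and $B\le\eta k$.
\item[(ii)] On $D$ we have $\rho f'/f=kh+m$, where $h$ and $m$ are analytic, $h$ is real on the
real axis, $h(\rho)=1$, $|h-1|\le\eta$ and $M=\max_D|m|\le\sqrt k$.
\end{itemize}
Then, for complex $|u|\le R$,
\begin{equation}\label{2.2}
\bigg|\frac{f^{(k)}(\rho u/k)}{Nf(\rho)}-e^u-(-1)^k\frac{\overline{f(\rho)}}{f(\rho)}e^{-u}\bigg|
\le C_R\frac{1+M^2}{k}.
\end{equation}
The number $N$ depends only on $h$, $k$ and $\rho$, and $c\le N(e\rho/k)^k\le C$.
\end{theorem}

This is proved in section \ref{sect2.3}. Note that no assumption is made on the spacing of the
ordinates $\gamma_j$.

\subsection{Proof of the non-vanishing theorem}\label{sect2.2}
Theorem \ref{thm1.1} is trivial for bounded $K$, so from now on $k$ and $q$ exceed a large absolute
constant. Choose a square root of $\epsilon(\chi)$ and set
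\begin{equation}\label{2.3}
f(w)=\epsilon(\chi)^{-1/2}\Lambda(1/2+w,\chi).
\end{equation}
The functional equation shows that $f\in\mathcal F$, and all its zeros have $|\delta_j|<1/2$. With
$\rho$ given by (\ref{1.2}) we have $\rho f'/f=kh+m$, where
\begin{equation}\label{2.4}
h(w)=\frac{g(w)}{g(\rho)},\qquad m(w)=\rho\,\frac{L'}{L}(1/2+w,\chi).
\end{equation}
By Stirling's formula, $g(w)=\frac12\log(q(1+\rho))+O(1)$ on $D$. Hence $h=1+O(1/\log q)$ on $D$,
so $h$ satisfies the conditions in (ii), and
\begin{equation}\label{2.5}
\tfrac13\log q\le k/\rho\le\log(qk),\qquad\rho\le k .
\end{equation}

Let $X=k^{8/\rho}$. By (\ref{2.5}), $\log X/\log q\to0$ as $k\to\infty$, uniformly in $q$. If
$n<X^2$ is a power of the prime $p$, put
\begin{equation*}
b_n=\min\Big(1,\,2-\frac{\log n}{\log X}\Big)\log p,\qquad a_n=\frac{b_n}{n^{1/2+\rho}\log n},
\end{equation*}
and put $a_n=b_n=0$ for all other $n$. Define
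\begin{equation}\label{2.6}
P(\chi)=\sum_na_n\chi(n),\qquad\theta(\chi)=2\im P(\chi)-\arg\epsilon(\chi)\in\mathbb R/2\pi\mathbb Z.
\end{equation}
We need two arithmetic facts, which are proved in section \ref{sect4}. The first says that the
approximation theorem applies to most characters.

\begin{lemma}\label{lem2.2}
There is a set $\mathcal G$ of characters with $\PP[\mathcal G]\ge1-Ck^{-1/2}$ on which the
conditions (i) and (ii) hold with $M\le3k^{1/4}$, and on which
\begin{equation}\label{2.7}
L(1/2+\rho,\chi)=\exp\big(P(\chi)+O(k^{-3})\big).
\end{equation}
\end{lemma}

The second says that the phase is equidistributed.

\begin{lemma}\label{lem2.3}
For every arc $J\subseteq\mathbb R/2\pi\mathbb Z$,
\begin{equation}\label{2.8}
\Big|\PP[\theta\in J]-\frac{|J|}{2\pi}\Big|\le\frac C{\sqrt K}.
\end{equation}
\end{lemma}

Let $\chi\in\mathcal G$. Since $G(1/2+\rho)>0$, it follows from (\ref{2.3}) and (\ref{2.7}) that
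$\overline{f(\rho)}/f(\rho)=e^{-i\theta}+O(k^{-3})$. Theorem \ref{thm2.1} therefore gives
\begin{equation}\label{2.9}
\frac{\Lambda^{(k)}(1/2+u/g(\rho),\chi)}{N\Lambda(1/2+\rho,\chi)}
=e^u+(-1)^ke^{-i\theta}e^{-u}+O_R(k^{-1/2}),\qquad|u|\le R .
\end{equation}
Here $NG(1/2+\rho)/\mathcal N$ lies between two positive constants. Take $u=0$. If
$\chi\in\mathcal G$ belongs to the event in (\ref{1.3}), then
\begin{equation*}
|1+(-1)^ke^{-i\theta}|\ll\lambda+k^{-1/2}.
\end{equation*}
This confines $\theta$ to an arc of length $O(\lambda+k^{-1/2})$. Now (\ref{1.3}) follows from lemma
\ref{lem2.3} and the bound on $\PP[\mathcal G]$, and (\ref{1.4}) is the case $\lambda=0$. Theorem
\ref{thm1.1} is proved.

\subsection{Proof of the approximation theorem}\label{sect2.3}
We look for a contour through $\rho$ on which the effect of a zero can be estimated without
knowing its position. On the circle $w=\rho e^{i\varphi}$ the factor $|w|^{-k}$ in Cauchy's formula
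is constant, and
\begin{equation*}
|w-i\gamma|^2=\rho^2+\gamma^2-2\rho\gamma\sin\varphi .
\end{equation*}
The logarithm of this is a concave function of $\sin\varphi$ for every real $\gamma$. The linear
terms add up to a value of the logarithmic derivative, and all the remainders have the same sign.
The next lemma, which corresponds to \cite[lemma 2.7]{Jo}, makes this precise and allows zeros off
the axis. Put
\begin{equation*}
A=\sum_j\frac{\rho^2\gamma_j^2}{(\rho^2+\gamma_j^2)^2}.
\end{equation*}

\begin{lemma}\label{lem2.4}
Let $f\in\mathcal F$, and assume that $e_j\le1/16$ for all $j$ and $B<\infty$. For real $x\ge\rho$,
\begin{equation}\label{2.10}
\bigg|\re\frac{f'}f(x)-\sum_j\frac{x}{x^2+\gamma_j^2}\bigg|\le\frac{2B}\rho ,
\end{equation}
and for real $\varphi$,
\begin{equation}\label{2.11}
\log\bigg|\frac{f(\rho e^{i\varphi})}{f(\rho)}\bigg|
\le\rho\Big|\im\frac{f'}f(\rho)\Big|-\frac A2\sin^2\varphi+4B .
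\end{equation}
\end{lemma}

\begin{proof}
By Hadamard's theorem and the symmetry, $f$ is a locally uniform limit, as $T\to\infty$, of
functions $C_Te^{ib_Tw}\prod_{|\nu_j|\le T}(w-\nu_j)$ with $b_T$ real. So we may assume that $f$ is
one of these, and we write $b=b_T$. Let
\begin{equation*}
F(w)=ib+\sum_j\frac1{w-i\gamma_j}.
\end{equation*}
A pair of zeros $\pm\delta+i\gamma$, with $\delta\neq0$, gives the factor $(w-i\gamma)^2-\delta^2$.
Let $e_*=\delta^2/(\rho^2+\gamma^2)$. At $x\ge\rho$ the logarithmic derivative of this factor
differs from $2/(x-i\gamma)$ by at most $2e_*/(\rho(1-e_*))$. The pair contributes $2e_*$ to $B$, so
\begin{equation}\label{2.12}
|(f'/f)(x)-F(x)|\le2B/\rho .
\end{equation}
Taking real parts we get (\ref{2.10}).

Let $w=\rho e^{i\varphi}$ and $t_j=-2\rho\gamma_j\sin\varphi/(\rho^2+\gamma_j^2)\in[-1,1]$. We use
the inequality $\log(1+t)\le t-t^2/4$, valid for $-1\le t\le17/16$. A zero on the axis contributes
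\begin{equation*}
\tfrac12\log(1+t_j)\le t_j/2-t_j^2/8
\end{equation*}
to the left side of (\ref{2.11}). For a pair as above, with common value $t$ of $t_j$, the modulus
of the factor is at most $(\rho^2+\gamma^2)(1+t+e_*)$ at $w$ and at least
$(\rho^2+\gamma^2)(1-e_*)$ at $\rho$. Hence the pair contributes at most
\begin{equation*}
\log(1+t+e_*)-\log(1-e_*)\le t-t^2/4+4e_* .
\end{equation*}
The exponential contributes $-b\rho\sin\varphi$. Now
\begin{equation*}
-b\rho\sin\varphi+\sum_j\frac{t_j}2=-\rho\sin\varphi\,\im F(\rho),\qquad
\sum_j\frac{t_j^2}8=\frac A2\sin^2\varphi .
\end{equation*}
Adding the contributions and using (\ref{2.12}) we obtain (\ref{2.11}).
\end{proof}

Assume now (i) and (ii). As in \cite[lemma 2.6]{Jo}, we bound $A$ from below by comparing two
values of the logarithmic derivative. We have
\begin{equation*}
\frac54A\ge\sum_j\frac{5\rho^2\gamma_j^2}{(9\rho^2+4\gamma_j^2)(\rho^2+\gamma_j^2)}
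=\sum_j\bigg(\frac{(3\rho/2)^2}{(3\rho/2)^2+\gamma_j^2}-\frac{\rho^2}{\rho^2+\gamma_j^2}\bigg).
\end{equation*}
By (\ref{2.10}) and (ii) the right side is at least $k/2-\frac52(\eta k+\sqrt k)-5B$. We may assume
that $\sqrt k\le\eta k$, and then $A\ge k/3$. Also $\rho|\im(f'/f)(\rho)|\le M\le\eta k$. Since
$\sin^2(1/4)>1/17$, it follows from (\ref{2.11}) that
\begin{equation}\label{2.13}
|f(\rho e^{i\varphi})|\le e^{-k/200}|f(\rho)|,\qquad1/4\le|\varphi|\le\pi/2 .
\end{equation}

Let $k\ge2R$. Split Cauchy's integral over $|w|=\rho$ into its right and left halves, and
substitute $w\to-\bar w$ in the left half. This gives
\begin{equation}\label{2.14}
f^{(k)}(\rho u/k)=\frac{k!}{2\pi\rho^k}\Big(Z(u)+(-1)^k\overline{Z(-\bar u)}\Big),
\end{equation}
where
\begin{equation*}
Z(u)=\int_{-\pi/2}^{\pi/2}f(\rho e^{i\varphi})e^{-ik\varphi}
\Big(1-\frac{ue^{-i\varphi}}k\Big)^{-k-1}d\varphi .
\end{equation*}
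By (\ref{2.13}) the range $|\varphi|\ge1/4$ contributes $O_R(e^{-k/200}|f(\rho)|)$. For
$|\varphi|\le1/4$ the integrand equals $f(\rho)\exp(kH(\varphi)+S(\varphi))$, with
\begin{align*}
H(\varphi)&=i\int_0^\varphi\big(e^{it}h(\rho e^{it})-1\big)\,dt,\\
S(\varphi)&=i\int_0^\varphi e^{it}m(\rho e^{it})\,dt-(k+1)\log\Big(1-\frac{ue^{-i\varphi}}k\Big).
\end{align*}

Schwarz's lemma gives $|h(\rho e^{it})-1|\le2\eta|t|$, and so
\begin{equation*}
\re H(\varphi)\le\cos\varphi-1+\eta\varphi^2\le-\varphi^2/3 .
\end{equation*}
By Cauchy's estimates $H(\varphi)=-V\varphi^2/2+O(|\varphi|^3)$, where $V=1+\rho h'(\rho)$ is real
and $|V-1|\le2\eta$. Consequently
\begin{equation*}
|e^{kH(\varphi)}-e^{-kV\varphi^2/2}|\ll k|\varphi|^3e^{-k\varphi^2/3},
\end{equation*}
and integration gives
\begin{equation}\label{2.15}
I:=\int_{-1/4}^{1/4}e^{kH}d\varphi=\sqrt{\frac{2\pi}{kV}}+O(k^{-1}),\qquad
\int_{-1/4}^{1/4}\varphi\,e^{kH}d\varphi\ll k^{-3/2}.
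\end{equation}
The number $I$ is real, because $H(-\varphi)=\overline{H(\varphi)}$.

Next, $S(0)=u+O_R(1/k)$, and $S'$ and $S''$ are $O_R(1+M)$ for $|\varphi|\le1/4$. Since
$M\le\sqrt k$, Taylor's formula gives
\begin{equation*}
e^{S(\varphi)-S(0)}=1+S'(0)\varphi+O_R\big((1+M^2)\varphi^2e^{C_R\sqrt k|\varphi|}\big).
\end{equation*}
Multiply by $e^{kH}$, integrate and use (\ref{2.15}). The result is
\begin{equation*}
Z(u)=If(\rho)\Big(e^u+O_R\Big(\frac{1+M^2}k\Big)\Big).
\end{equation*}
Together with (\ref{2.14}) this proves (\ref{2.2}) with $N=k!\,I/(2\pi\rho^k)$. The bounds on $N$
follow from (\ref{2.15}) and Stirling's formula.

\section{Fluctuations}\label{sect3}

Here and in section \ref{sect4} we use a random completely multiplicative function $Y$, whose
values at the primes are independent and uniform on the unit circle. Its expectation is denoted
by $\EE_Y$. For $n,n'<q$, the mean of $\chi(n)\bar\chi(n')$ over \emph{all} characters modulo $q$
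equals $\EE_Y[Y(n)\overline{Y(n')}]=1_{n=n'}$. For a non-negative function of $\chi$, the expectation
$\EE$ is at most four times the mean over all characters.

\subsection{The size of the central derivative}\label{sect3.1}
We prove theorem \ref{thm1.2}. By (\ref{2.7}) and (\ref{2.9}), on $\mathcal G$,
\begin{equation*}
\log\frac{|\Lambda^{(k)}(1/2,\chi)|}{\mathcal N}
=\re P(\chi)+\log\big|1+(-1)^ke^{-i\theta}+O(k^{-1/2})\big|+O(1).
\end{equation*}
The middle term is bounded in probability by lemma \ref{lem2.3}. So it suffices to prove the limit
law for $\re P(\chi)$.

If $n,n'<q/2$, then $\EE[\chi(n)\bar\chi(n')]=1_{n=n'}+O(1/q)$. We have $X=q^{o(1)}$ and
$\sum a_n\le2X$. Hence each fixed moment of $\re P(\chi)$ differs by $o(1)$ from the same moment of
$\re P(Y)$. Grouping the powers of each prime, we see that $\re P(Y)$ is a sum of independent,
centred, uniformly bounded variables. Its variance is
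\begin{equation*}
\frac12\sum_na_n^2=\frac12\sum_pp^{-1-2\rho}+O(1)=\frac12\log\frac{\log q}k+O(1),
\end{equation*}
where we have used $X^\rho\ge e$ and $\rho\sim2k/\log q\to0$. The variance tends to infinity, so the
normalized moments converge to the Gaussian moments. This proves the theorem.

\subsection{The zeros near the central point}\label{sect3.2}
We prove theorem \ref{thm1.3}. Regard the left side of (\ref{2.9}) as a random entire function of
$u$, defined arbitrarily off $\mathcal G$. By (\ref{2.9}) and lemmas \ref{lem2.2} and \ref{lem2.3}, it
converges in distribution, for the topology of locally uniform convergence, to $e^u+ze^{-u}$, with
$z$ uniform on the unit circle. The zeros of the limit are simple and have the law of
$\pi i(\mathbb Z+U)$. Since $u=\pi ix(s)$, the first statement follows from Hurwitz' theorem.

Let $\chi\in\mathcal G$ and let $k$ be large. By (\ref{2.9}) and Rouch\'e's theorem, each zero with
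$|u|\le\pi R$ is the only zero in a disc of radius one centred on the imaginary axis. Both this disc
and the set of zeros are invariant under $u\to-\bar u$. Hence the zero is simple and lies on the
axis, which is the second statement.

\section{Proofs of the arithmetic lemmas}\label{sect4}

\subsection{Control near the saddle point}\label{sect4.1}
We prove lemma \ref{lem2.2}, using two results of Selberg. The first is his zero density theorem,
\cite[theorem 4]{Se}, in the following weak form. There are absolute constants $c_1,C_1>0$ such that,
if $q$ is prime, $y\ge C_1/\log q$ and $C_1/\log q\le T\le q^{c_1}$, then
\begin{equation}\label{4.1}
\sum_{\chi\ne\chi_0}\#\{j\,;\,\delta_j\ge y,\ |\gamma_j|\le T\}\le C_1q^{1-c_1y}\,T\log q .
\end{equation}
Here $1/2+\delta_j+i\gamma_j$ are the non-trivial zeros of $L(s,\chi)$. The second is the explicit
formula
\begin{equation}\label{4.2}
\frac{L'}L(1/2+w,\chi)=-\sum_n\frac{b_n\chi(n)}{n^{1/2+w}}
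+\frac1{\log X}\sum_\nu\frac{X^{\nu-w}-X^{2(\nu-w)}}{(w-\nu)^2},
\end{equation}
in which $1/2+\nu$ runs over all zeros of $L(s,\chi)$, the trivial ones included. It holds for
$X>1$ whenever $1/2+w$ is not a zero; see \cite{Se}, and \cite[theorem 14.20]{Ti} for the same
argument in the case of $\zeta$.

Let $\kappa=10^{-3}$, and call a zero of $f$ \emph{remote} if $|\delta_j|>\kappa\rho$. Define
\begin{equation*}
W=\sum_{\nu_j\ \mathrm{remote}}X^{2|\delta_j|}e_j,\qquad
Q(w)=\rho\sum_n\frac{b_n\chi(n)}{n^{1/2+w}},\qquad M_X=\max_D|Q| ,
\end{equation*}
and let
\begin{equation*}
\mathcal G=\{\chi\,;\,W\le k^{-3},\ M_X\le k^{1/4}\}.
\end{equation*}

We first show that
\begin{equation}\label{4.3}
\EE[W]\ll k^{-4},\qquad\EE[M_X^2]\ll1 .
\end{equation}
By the inequalities of Markov and Chebyshev this gives $\PP[\mathcal G]\ge1-Ck^{-1/2}$.

If $\rho\ge1/(2\kappa)$ there are no remote zeros. Otherwise $g(\rho)\le\log q$, so that
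$k\le\rho\log q\le3k$ and $k\ll\log q$. For large $k$ we have $X\le q^{c_1/8}$. There are
$O(\log q(|t|+2))$ zeros with $|\gamma_j-t|\le1$, so the zeros with $|\gamma_j|>q^{c_1}$ contribute
$O(Xq^{-c_1}\log q)=O(k^{-4})$ to $W$. For the others, (\ref{4.1}) and a dyadic decomposition in
$|\gamma_j|/\rho$ give
\begin{equation*}
\EE\sum_{|\delta_j|\ge y,\ |\gamma_j|\le q^{c_1}}\frac{\rho^2}{\rho^2+\gamma_j^2}
\ll q^{-c_1y}\rho\log q,\qquad y\ge\kappa\rho .
\end{equation*}
If $l\kappa\rho<|\delta_j|\le(l+1)\kappa\rho$ with $l\ge1$, then
$X^{2|\delta_j|}\le q^{c_1l\kappa\rho/2}$. These zeros therefore contribute at most
\begin{equation*}
C\sum_{l\ge1}l^2q^{-c_1l\kappa\rho/2}\rho\log q\ll ke^{-ck}
\end{equation*}
to $\EE[W]$, and the first bound in (\ref{4.3}) follows.

For the second, Cauchy's formula bounds $M_X^2$ by a constant times the mean of $|Q|^2$ over the
circle $|w-\rho|=3\rho/4$. On this circle $\re w\ge\rho/4$. Since $X^2<q$, orthogonality gives
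\begin{equation*}
\EE|Q(w)|^2\ll\rho^2\sum_nb_n^2n^{-1-\rho/2}\ll1 .
\end{equation*}

Now let $\chi\in\mathcal G$. A remote zero has $e_j\le k^{-3}$, which forces $|\gamma_j|\ge\rho$.
The other zeros have $e_j\le\kappa^2$. Thus all $e_j\le1/16$, and on the half-strip
\begin{equation*}
\Omega=\{w\,;\,\re w\ge\rho/2,\ |\im w|\le\rho/2\}\supseteq D
\end{equation*}
we have $|w-\nu_j|^2\ge c(\rho^2+\gamma_j^2)$ for every $j$. In particular $M$ is finite. Put
$\Sigma=\sum_j\rho^2/(\rho^2+\gamma_j^2)$. Then $B\le\kappa^2\Sigma+W$, while (\ref{2.10}) at
$x=\rho$ gives $\Sigma\le k+M+2B$. Hence
\begin{equation}\label{4.4}
\Sigma\le2(k+M+1),\qquad B\le2\kappa^2(k+M+1)+k^{-3}.
\end{equation}

Let $w\in\Omega$ and $\sigma=\re w$, and consider the sum over $\nu$ in (\ref{4.2}). The non-trivial
zeros that are not remote have $\delta_j\le\sigma/2$ and contribute
$O(X^{-\sigma/2}\Sigma/\rho^2)$. The remote zeros contribute $O(X^{-\sigma}W/\rho^2)$. The trivial
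zeros contribute $O(X^{-\sigma}/\rho)$. Using (\ref{4.4}), $\rho\le k$ and $\rho\log X\ge1$, we get
\begin{equation}\label{4.5}
|m(w)+Q(w)|\ll X^{-\sigma/2}(k+M),\qquad w\in\Omega .
\end{equation}
On $D$ we have $X^{-\sigma/2}\le k^{-2}$, so $M\le M_X+Ck^{-2}(k+M)$. It follows that
$M\le2M_X+1\le3k^{1/4}$, and then $B\le\eta k$ by (\ref{4.4}). This proves (i) and (ii).

Finally, divide (\ref{4.5}) by $\rho$ and integrate over real $w$ from $\rho$ to infinity. We obtain
\begin{equation*}
|\log L(1/2+\rho,\chi)-P(\chi)|\ll\frac{X^{-\rho/2}(k+M)}{\rho\log X}\ll k^{-3},
\end{equation*}
which is (\ref{2.7}).

\subsection{Equidistribution of the phase}\label{sect4.2}
We prove lemma \ref{lem2.3}. By the Erd\H{o}s--Tur\'an inequality it is enough to find an absolute
$c_0\in(0,1)$ such that
\begin{equation}\label{4.6}
\EE[e^{ij\theta}]\ll k^{-4}+q^{-1/4},\qquad1\le j\le c_0\sqrt K .
\end{equation}

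The root number is handled as follows. If $q\nmid n$, then
\begin{equation*}
\sum_{\chi\bmod q}\tau(\chi)^j\bar\chi(n)=(q-1)\sum_{x_1\cdots x_j\equiv n\ (\mathrm{mod}\ q)}
e^{2\pi i(x_1+\dots+x_j)/q}.
\end{equation*}
By Deligne's theorem, \cite{De}, the last sum has modulus at most $jq^{(j-1)/2}$. Insert the factor
$(1+(-1)^a\chi(-1))/2$ and remove the principal character, for which $\tau=-1$. This gives
\begin{equation}\label{4.7}
\EE[\epsilon(\chi)^{-j}\chi(n)\bar\chi(n')]\ll jq^{-1/2},\qquad q\nmid nn' .
\end{equation}
It remains to approximate $e^{2ij\im P}$ by a short polynomial in $\chi$ and $\bar\chi$.

For $l\in\mathbb Z$ put $N_l=\exp(e^l/\rho)$, $v_l=\exp(-2e^{l-1})$ and
\begin{equation*}
\Phi_l(\chi)=\im\sum_{N_{l-1}<n\le N_l}a_n\chi(n).
\end{equation*}
Only the set $\mathcal L$ of indices with $N_l\ge2$ and $N_{l-1}<X^2$ matters. These indices satisfy
$e^{l-1}<16\log k$, and $|\mathcal L|\ll\log\log q$.

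The variable $\Phi_l(Y)$ is a sum of independent centred terms, one for each prime $p$. Since
$a_n\le n^{-1/2-\rho}$, the square of such a term is $O(v_l/n)$, where $n$ is the smallest power of
$p$ in the block. The sum of $1/n$ over the prime powers in a block is bounded, by Mertens' theorem.
Hoeffding's inequality therefore gives
\begin{equation}\label{4.8}
\|\Phi_l(Y)\|_r\le C_2\sqrt{rv_l},\qquad r\ge1 .
\end{equation}

Let $r_l=4(1+l^2)$, so that $\sum_l1/r_l<1$. Let $d_l$ be the smallest even integer with
\begin{equation*}
d_l\ge r_l(4e^4C_2^2j^2v_l+\log k),
\end{equation*}
and define
\begin{equation*}
T_l=\sum_{0\le d<d_l}\frac{(2ij\Phi_l)^d}{d!},\qquad R_l=\frac{(2j\Phi_l)^{d_l}}{d_l!}\ge0 .
\end{equation*}
Since $\Phi_l$ is real, $|e^{2ij\Phi_l}-T_l|\le R_l$. Hence, with products over $l\in\mathcal L$,
\begin{equation}\label{4.9}
\Big|e^{2ij\im P}-\prod T_l\Big|\le\prod(1+R_l)-1 .
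\end{equation}
Both products are linear combinations of terms $\chi(n)\bar\chi(n')$ with
$nn'\le N_*=\prod N_l^{d_l}$. The series $\sum_lr_lv_le^l$ converges, and $e^l\ll\log k$ on
$\mathcal L$. So, by (\ref{2.5}),
\begin{equation*}
\log N_*=\frac1\rho\sum_{l\in\mathcal L}d_le^l\ll(j^2+\log^3k)\frac{\log(qk)}k .
\end{equation*}
Also $K\log(qk)/k\le2\log q$. Hence $N_*\le q^{1/4}$, provided that $c_0$ is small and $k$ is large.

The right side of (\ref{4.9}) is non-negative and $N_*<q$, so its expectation is at most four times
its expectation in the random model. By (\ref{4.8}), the inequality $d!\ge(d/e)^d$ and the choice of
$d_l$,
\begin{equation*}
\|R_l(Y)\|_{r_l}\le\Big(2eC_2j\sqrt{r_lv_l/d_l}\Big)^{d_l}\le e^{-d_l}\le k^{-r_l}.
\end{equation*}
H\"older's inequality now gives
\begin{equation}\label{4.10}
\EE\Big|e^{2ij\im P}-\prod T_l\Big|\le4\Big(\prod(1+k^{-r_l})-1\Big)\ll k^{-4}.
\end{equation}

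The coefficients of $2\Phi_l$, as a polynomial in $\chi$ and $\bar\chi$, have absolute sum at most
$4N_l^{1/2}$. Those of $T_l$ therefore have absolute sum at most $e^{4j}N_l^{d_l/2}$, and those of
$\prod T_l$ at most
\begin{equation*}
e^{4j|\mathcal L|}N_*^{1/2}\le q^{1/8+o(1)},
\end{equation*}
since $j\le\sqrt{\log q}$. By (\ref{4.7}),
\begin{equation}\label{4.11}
\EE\Big[\epsilon(\chi)^{-j}\prod T_l\Big]\ll q^{-1/4}.
\end{equation}
As $e^{ij\theta}=\epsilon(\chi)^{-j}e^{2ij\im P}$, the estimates (\ref{4.10}) and (\ref{4.11}) give
(\ref{4.6}). This finishes the proof of lemma \ref{lem2.3}.

\end{document}
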